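\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbb X}
\newcommand{\M}{\mathbb M}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Long-time tails in anharmonic crystals]
{Diffusion waves and long-time tails in anharmonic crystals with Langevin thermostats}
\author{Claude}
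\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large-time behaviour of equilibrium fluctuations in an unpinned anharmonic crystal governed by Newton's equations with Langevin friction and noise. For a class of uniformly convex interactions that includes the convex Fermi--Pasta--Ulam--Tsingou lattices, we prove that the variance of an evolved local observable is $O(t^{-d/2})$ uniformly in the volume, and that the observable approaches an explicit linear diffusion wave at a faster rate. This gives the coefficient of $t^{-d/2}$ in the space-time correlations of local observables. The dimension $d$, the number of components of the displacement and the positive friction coefficient are arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

We consider the motion of an anharmonic crystal in a heat bath,
\begin{equation}\label{sys}
\left\{\begin{aligned}
&d\phi=p\,dt,\\
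&dp=-\nabla^*DV(\nabla\phi)\,dt-\gamma p\,dt+\sqrt{2\gamma}\,dW,
\end{aligned}\right.
\end{equation}
on the discrete torus $\T=(\Z/L\Z)^d$, $d\ge1$. Here $\phi(x),p(x)\in\R^n$ are the displacement and the momentum of the atom $x$. The strain $\nabla\phi(x)\in\M:=\R^{n\times d}$ has columns $\phi(x+e_j)-\phi(x)$, and $\nabla^*$ is the adjoint of $\nabla$. The function $V$ is the elastic energy and $\gamma>0$ is the friction coefficient. We work in the centre-of-mass frame, so $\phi$ and $p$ lie in the space $\X$ of $\R^n$-valued fields with zero sum, and $W$ is a standard Brownian motion in $\X$. The temperature is normalized to one, and any prescribed mean strain is absorbed in $V$.

We assume that $V\in C^\infty(\M)$ and that, for some $\theta\in(0,1]$, $r\ge2$, $C_V>0$ and all $\xi,\xi'\in\M$,
\begin{gather}
D^2V(\xi)\ge\theta I,\qquad |D^2V(\xi)|+|D^3V(\xi)|\le C_V(1+|\xi|)^{r-2},\label{H1}\\
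V(\xi+\xi')+V(\xi-\xi')-2V(\xi)\ge\theta|\xi'|^r.\label{H2}
\end{gather}
For $r=2$, condition \eqref{H2} follows from \eqref{H1}. Examples with $r=4$ are $V=|\xi|^2+|\xi|^4$ and, for $n=1$, the Fermi--Pasta--Ulam--Tsingou potential $\sum_j(\frac12\xi_j^2+\frac a3\xi_j^3+\frac b4\xi_j^4)$ with $a^2<3b$. The process $z_t=(\phi_t,p_t)$ preserves the Gibbs measure
\[
\mu(dz)\propto e^{-U(\phi)-|p|^2/2}\,dz,\qquad U(\phi)=\sum_xV(\nabla\phi(x)).
\]
We write $P_t$ for its semigroup, $\la f\ra=\mu(f)$ and $\|\cdot\|=\|\cdot\|_{L^2(\mu)}$. A \emph{local observable} is a function $f=f_0((\nabla\phi(x),p(x))_{x\in\Lambda})$, where $\Lambda\subset\Z^d$ is finite and $f_0\in C^2$ has polynomially bounded second derivatives. Its translate by $x$ is $\tau_xf$.

The strain is conserved, so relaxation in a large crystal should be algebraic. The problem of relaxation to equilibrium is to prove that $\Var(P_tf)$ has a tail $t^{-d/2}$ and to find its coefficient. It was solved for symmetric zero-range processes by Janvresse, Landim, Quastel and Yau \cite{JLQY}, and recently for reversible non-gradient exclusion processes by Gu and Yang \cite{GY}; see also \cite{LY}. The reversible model closest to \eqref{sys} is its overdamped version, the $\nabla\phi$ dynamics
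\begin{equation}\label{od}
d\phi=-\nabla^*DV(\nabla\phi)\,dt+\sqrt2\,dW .
\end{equation}
For scalar $\phi$, the hydrodynamic limit and the equilibrium fluctuations of \eqref{od} are known \cite{FS,NS,GOS,AD}. Delmotte and Deuschel \cite{DD} bounded its space-time correlations, and Andres and Taylor \cite{AT} found the scaling limit of the height covariance for $d\ge3$, allowing unbounded $V''$.

Inertia creates two obstacles. First, the noise in \eqref{sys} acts only on $p$, and the process is not reversible. Hypocoercivity handles this degeneracy when the Gibbs measure satisfies a Poincar\'e or logarithmic Sobolev inequality \cite{V2,CLW,Lu,LL}, but here the constants in these inequalities degenerate as $L\to\infty$. The gapless theory of \cite{BDMMS} concerns a single particle. For infinite inertial systems one has smoothing and ergodicity results for certain weakly interacting models \cite{KOZ}, and central limit theorems for fluctuation fields \cite{OT}, which give no rate for local observables. Second, the correlation estimates for \eqref{od} use the fact that its linearization is a scalar parabolic equation. The linearization of \eqref{sys} is a damped wave system with time-dependent coefficients. For small $\gamma$ such systems have no maximum principle, and their solutions can grow by parametric resonance. To our knowledge, the relaxation problem for the anharmonic system \eqref{sys} was open in every dimension.

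The expected answer can be derived formally. For $u\in\M$, let $\bar f(u)$ be the mean of $f_0(\nabla\phi+u,p)$ under the Gibbs measure of $V(\cdot+u)$, and put
\begin{equation}\label{AB}
B_f=D\bar f(0),\qquad A=D^2\mathcal F(0),\qquad
\mathcal F(u)=-L^{-d}\log\int_\X e^{-\sum_xV(\nabla\phi(x)+u)}d\phi .
\end{equation}
Thus $A$ is the isothermal elasticity tensor. At large times the crystal should be in local equilibrium with a small, slowly varying strain $\nabla\tilde\phi$. The excess stress is then $A\nabla\tilde\phi$, and the excess of $f$ is $B_f:\nabla\tilde\phi$. As for the deterministic damped $p$-system \cite{HL}, inertia should be negligible compared with friction. This leads to the diffusion wave
\begin{equation}\label{wave}
\gamma\partial_t\tilde\phi+\cA\tilde\phi=0,\qquad \tilde\phi(0)=\phi,\qquad \cA:=\nabla^*A\nabla .
\end{equation}
If $\phi$ had covariance $\cA^{-1}$, the correlations of the strain would be described by the kernel
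\[
\Gamma(t,x)B:=\big(\nabla\cA^{-1}e^{-t\cA/\gamma}\nabla^*(B\delta_0)\big)(x),\qquad B\in\M .
\]
Our main theorem confirms this picture. We set $\ve(t)=\exp(-(\log t)^{2/r})$, so that $\ve(t)=1/t$ when $r=2$.

\begin{theorem}\label{main}
Let $d,n\ge1$ and $\gamma>0$, and assume \eqref{H1}--\eqref{H2}. For any local observables $f,g$ there are constants $C,\lambda>0$ such that, for all $L\ge2$, $t\ge2$ and $x\in\T$,
\begin{gather}
\|P_tf-\la f\ra\|^2\le Ct^{-d/2},\label{m1}\\
\|P_tf-\la f\ra-B_f:\nabla\tilde\phi(t,0)\|^2\le Ct^{-d/2}\ve(t)^\lambda,\label{m2}\\
\big|\Var(P_tf)-B_f:\Gamma(2t,0)B_f\big|\le Ct^{-d/2}\ve(t)^\lambda,\label{m3}
\end{gather}
and the stationary process satisfies
\begin{equation}\label{m4}
\big|\Cov\big(\tau_xf(z_t),g(z_0)\big)-B_f:\Gamma(t,x)B_g\big|\le Ct^{-d/2}\ve(t)^\lambda .
\end{equation}
\end{theorem}

\begin{remark}
We shall see that $\theta\le A\le C$ and $|B_f|\le C$ uniformly in $L$. Hence $B:\Gamma(t,0)B\asymp|B|^2t^{-d/2}$ for $1\le t\le L^2$, and the exponent in \eqref{m1} is attained whenever $B_f$ stays away from zero, for instance by the strain. For $d=n=1$ and $1\ll t\ll L^2$, the main term in \eqref{m4} is, to leading order,
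\[
\frac{B_fB_g}{A}\sqrt{\frac{\gamma}{4\pi At}}\;e^{-\gamma x^2/(4At)} .
\]
Since the constants do not depend on $L$, \eqref{m4} passes to subsequential infinite-volume limits of the stationary process.
\end{remark}

\begin{remark}
The friction need not be large and the anharmonicity need not be small. Even for \eqref{od}, the correlation results quoted above are restricted to $n=1$. For Lipschitz $f_0$, the proof of \eqref{m1} does not use \eqref{H2}, and its constant depends on $V$ only through $\theta$. Convexity is essential to our method, and we make no claim about nonconvex potentials.
\end{remark}

The proof is based on a noisy observation $Y$ of the wavelengths larger than a scale $\ell$. Conditionally on $Y$, the Gibbs measure has curvature at least $\theta\ell^{-2}$. The kinetic evolution variational inequality of Li and Lu \cite{LL}, which builds on \cite{Lu}, then shows that information not contained in $Y$ is lost in a time of order $\ell^2$. Since $Y$ carries only $O(\ell^{-d})$ information per site, the rate $t^{-d/2}$ follows. We next show that conditional expectations given $Y$ are almost linear in $Y$, which reduces the problem to a linear damped wave equation.

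Splitting the entropy into coarse and fine parts is a familiar idea \cite{JLQY,GOVW}. Resampling from a Gaussian observation is used in \cite{LST}, and mutual information along Langevin dynamics is studied in \cite{LMW}. Our linearization adapts the use of couplings and Meyers estimates for gradient fields in \cite{CS,AW,AD}.

Section \ref{s2} proves the decay estimates for the semigroup. Section \ref{s3} linearizes the conditional Gibbs measures. Section \ref{s4} combines these results with a spectral analysis at low frequencies and proves Theorem \ref{main}.

\section{Decay properties of the semigroup}\label{s2}

In this section we obtain the rate $t^{-d/2}$, together with a better bound for the part of an observable that is not determined by long waves.

\medskip
\noindent{\bf Notations.} The letters $C$ and $\lambda$ stand for large and small positive constants that may change from line to line and never depend on $L,t,\ell$. Norms $|\cdot|$ of fields are Euclidean. We write $H(\cdot|\cdot)$ for relative entropy, $H(\nu)=H(\nu|\mu)$, $I(\cdot\,;\cdot)$ for mutual information, $W_2$ for the Wasserstein distance on $\X$, and $\nu^\phi$ for the position marginal of $\nu$. Put $|z|_*^2=|\nabla\phi|^2+|p|^2$, and let $[f]$ be the smallest constant such that
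\[
\sum_x|\tau_xf(z)-\tau_xf(z')|^2\le[f]^2|z-z'|_*^2 .
\]
If $f_0$ is Lipschitz, then $[f]^2\le|\Lambda|\operatorname{Lip}(f_0)^2$.

For $k\in\frac{2\pi}L\T$ let $\hat f(k)=L^{-d/2}\sum_xe^{-ik\cdot x}\tau_xf$, so that $\|f\|^2=L^{-d}\sum_k\|\hat f(k)\|^2$. The choices $f=\phi(0),p(0)$ define $\hat\phi,\hat p$. The symbol of $-\Delta=\nabla^*\nabla$ is $\omega^2=\sum_j|e^{ik_j}-1|^2$. Since $\#\{k\ne0:\omega\le s\}\le C(Ls)^d$ for all $s>0$, every nonincreasing $G\ge0$ satisfies
\begin{equation}\label{sum}
L^{-d}\sum_{k\neq0}G(\ell\omega)\le C\ell^{-d}\int_0^\infty G(s)s^{d-1}ds .
\end{equation}

\subsection{Preparations}
For $\ell\ge2$ define
\[
K=\ell^{-2}e^{\ell^2\Delta},\qquad Y=K^{1/2}\phi+Z,
\]
where $Z$ is an independent standard Gaussian vector in $\X$. Note that $K-\Delta\ge\ell^{-2}$, because $e^{-s}+s\ge1$. If $z$ has law $\mu$, its law given $Y=y$ is
\[
\mu_y(dz)\propto\exp\big(-U(\phi)-\tfrac12|y-K^{1/2}\phi|^2-\tfrac12|p|^2\big)\,dz .
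\]
We set $Qf(z)=\E[\mu_Y(f)\,|\,z]$. This Markov operator preserves $\mu$ and commutes with translations.

The measures $\mu$ and $\mu_y$ are $\theta$-uniformly log-concave for $|\cdot|_*$, and $\mu_y^\phi$ is $\theta\ell^{-2}$-uniformly log-concave for $|\cdot|$. They therefore satisfy the Poincar\'e, logarithmic Sobolev, Gaussian concentration and Talagrand inequalities with these constants \cite{BGL}. In particular, for every probability measure $\nu$,
\begin{gather}
\sum_x|\nu(\tau_xf)-\pi(\tau_xf)|^2\le\frac{2[f]^2}\theta H(\nu|\pi)\qquad(\pi=\mu\text{ or }\mu_y),\label{T1}\\
W_2^2(\nu^\phi,\mu_y^\phi)\le\frac{2\ell^2}\theta H(\nu|\mu_y).\label{T2}
\end{gather}

\begin{lemma}\label{static}
For every local observable $f$, all $k\ne0$ and all $R>0$,
\begin{gather}
\omega\|\hat\phi(k)\|+\|\hat f(k)\|\le C,\label{fib}\\
\mu(|\nabla\phi(0)|\ge R)\le Ce^{-\lambda R^r},\label{tail}\\
I(\phi;Y)\le CL^d\ell^{-d}.\label{cap}
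\end{gather}
Moreover $\theta\le A\le C$.
\end{lemma}

\begin{proof}
Translation invariance gives $\la\phi\ra=0$. By concentration, all moments of $\nabla\phi(0)$ and $p(0)$ are bounded, and \eqref{fib} follows from the Poincar\'e inequality.

For \eqref{tail} we use the standard argument of \cite{BL}. Choose $C_0$ so that $E=\{|\nabla\phi(0)|\le C_0\}$ has measure at least $1/2$, and let $E'=\{|\nabla\phi(0)|\ge C_0+2s\}$. By \eqref{H2}, $U(\phi)+U(\phi')-2U(\frac{\phi+\phi'}2)\ge\theta s^r$ on $E\times E'$. The Pr\'ekopa--Leindler inequality gives $\mu(E)\mu(E')\le e^{-\theta s^r}$.

The covariance of $\phi$ is at most $(-\theta\Delta)^{-1}$. As Gaussians maximize entropy at given covariance,
\[
I(\phi;Y)\le\frac n2\sum_{k\ne0}\log\Big(1+\frac{e^{-\ell^2\omega^2}}{\theta\ell^2\omega^2}\Big),
\]
and \eqref{cap} follows from \eqref{sum}.

Finally, $A=\la D^2V(\nabla\phi(0))\ra-L^{-d}\Cov(\sum_xDV(\nabla\phi(x)))\le C$. Since $\sum_x\nabla\phi(x)=0$, the function $\sum_xV(\nabla\phi(x)+u)-\frac\theta2L^d|u|^2$ is jointly convex in $(\phi,u)$. Pr\'ekopa's theorem gives $A\ge\theta$.
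\end{proof}

\subsection{An entropy inequality}
The next lemma is an integrated form of \cite[Theorem 1.2]{LL}. We include a proof along the lines of \cite{Lu,LL}, since in our setting a Gaussian convolution is the only regularization needed.

\begin{lemma}\label{evi}
Let $\nu_t$ be the law of a solution of \eqref{sys} with $d\nu_0/d\mu$ bounded. For every $T>0$ and every probability measure $\pi$ on $\X$ with $H(\pi|\mu^\phi)<\infty$,
\begin{equation}\label{EVI}
H(\nu_T)\le H(\pi|\mu^\phi)+\frac\gamma TW_2^2(\nu_0^\phi,\pi)+\frac4{\gamma T}H(\nu_0).
\end{equation}
\end{lemma}

\begin{proof}
Normalize $U$ so that $\int e^{-U}=1$. The entropy inequality gives $\int U\,d\pi<\infty$, so $\pi$ has a finite second moment and $\pi\log\pi\in L^1$. The densities $d\nu_t/d\mu$ are uniformly bounded, and hence so is each moment of $z_t$. Let $H_p(t)=H(\nu_t)-H(\nu_t^\phi|\mu^\phi)$ be the conditional relative entropy of $p_t$ given $\phi_t$. The usual entropy production inequality and the Gaussian logarithmic Sobolev inequality show that $H(\nu_t)$ is nonincreasing and
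\begin{equation}\label{diss}
2\gamma\int_0^TH_p\,dt\le H(\nu_0).
\end{equation}

\noindent{\bf Step 1.} Let $X_t=\phi_t+\delta G$, with $G$ an independent standard Gaussian vector, and let $\rho_t>0$ be its density. In this proof $x$ denotes a point of $\X$. Given $X_t=x$, let $m$ and $\Sigma$ be the mean and covariance of $p_t$, and let $F$ be the mean of $DU(\phi_t)$. Convexity of relative entropy and comparison with a Gaussian give
\begin{equation}\label{gauss}
\int\big(|m|^2+\tr(\Sigma-I)-\log\det\Sigma\big)\rho\le2H_p,
\end{equation}
where $\tr(\Sigma-I)-\log\det\Sigma\ge0$. By It\^o's formula, $\rho$ and $m$ are $C^1$, and
\[
\partial_t\rho+\dv(\rho m)=0,\qquad
\mathsf a:=\partial_tm+(Dm)m=-\rho^{-1}\dv(\rho\Sigma)-F-\gamma m .
\]
For a polynomial $\Psi$ in $p_t$ we have $D(\rho\,\E[\Psi|X_t=x])=-\delta^{-1}\rho\,\E[G\Psi|X_t=x]$. Thus $\mathsf a$ is a polynomial in conditional moments of $(G,p_t,DU(\phi_t))$, and $\sup_t\int(|m|^2+|\mathsf a|^2)\rho<\infty$. By \cite[Proposition 8.1.8]{AGS}, the flow $\xi_t$ of $m$ exists $\rho_0$-almost everywhere and carries $\rho_0$ to $\rho_t$. It belongs to $W^{2,\infty}(0,T;L^2(\rho_0))$, with $\ddot\xi_t=\mathsf a(t,\xi_t)$.

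Let $\cW(t)=\frac12W_2^2(\rho_t,\pi)$, and let $\mathsf T=\mathsf T_t$ be the Brenier map from $\rho_t$ to $\pi$. Then $\cW(s)\le\frac12\int|\xi_s-\mathsf T_t(\xi_t)|^2\rho_0$, with equality at $s=t$. Hence $\cW$ is semiconcave. Comparing Taylor expansions at $s=t$, we obtain for almost every $t$
\begin{equation}\label{acc}
\cW''+\gamma\cW'\le\int|m|^2\rho-\int(x-\mathsf T)\cdot\dv(\rho\Sigma)-\int(x-\mathsf T)\cdot F\rho .
\end{equation}
Also, at every time the one-sided derivatives satisfy
\begin{equation}\label{first}
|\cW'|\le\Big(2\cW\int|m|^2\rho\Big)^{1/2}\le\gamma\cW+H_p/\gamma .
\end{equation}

\noindent{\bf Step 2.} The distributional derivative of $\mathsf T$ is a nonnegative matrix-valued measure. Its density $\mathsf T'$ satisfies $\rho=\pi(\mathsf T)\det\mathsf T'$ almost everywhere \cite[Theorem 4.8]{V1}, and
\[
\tr(\Sigma\mathsf T')\ge\tr I+\log\det\Sigma+\log\det\mathsf T' .
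\]
Insert a cutoff $\chi(x/R)$ in the second integral of \eqref{acc}, integrate by parts, and discard the singular part of $D\mathsf T$, which has the favourable sign. The term containing $D\chi$ is $O(1/R)$. Using the last inequality and letting $R\to\infty$, we get
\[
-\int(x-\mathsf T)\cdot\dv(\rho\Sigma)\le\int\big(\tr(\Sigma-I)-\log\det\Sigma\big)\rho+\int\pi\log\pi-\int\rho\log\rho .
\]
Since $G$ is centred and independent of $\phi_t$, and $U$ is convex,
\[
-\int(x-\mathsf T)\cdot F\rho=\E[(\mathsf T(X_t)-\phi_t)\cdot DU(\phi_t)]\le\int U\,d\pi-\E U(\phi_t).
\]

\noindent{\bf Step 3.} We insert these two bounds and \eqref{gauss} in \eqref{acc}, and integrate in time. Semiconcavity and \eqref{first} yield
\[
\int_0^T\!\Big(\int\rho\log\rho+\E U(\phi_t)\Big)dt\le TH(\pi|\mu^\phi)+2\!\int_0^T\!H_p\,dt+2\gamma\cW(0)+\frac{H_p(0)+H_p(T)}\gamma .
\]
As $\delta\to0$, lower semicontinuity and Fatou's lemma bound the lower limit of the left side from below by $\int_0^T(H(\nu_t)-H_p)\,dt$. Now \eqref{EVI} follows from \eqref{diss}, $H_p\le H(\nu_0)$ and $H(\nu_t)\ge H(\nu_T)$.
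\end{proof}

When $z$ has law $\nu$, let $\nu^Y$ be the law of $Y$ and $\nu_y$ the law of $z$ given $Y=y$. By the chain rule, the entropy that $Y$ does not detect is
\[
\cD(\nu):=H(\nu)-H(\nu^Y|\mu^Y)=\int H(\nu_y|\mu_y)\,\nu^Y(dy).
\]
Since $\nu(f-Qf)=\int(\nu_y(f)-\mu_y(f))\,\nu^Y(dy)$, inequality \eqref{T1} implies
\begin{equation}\label{T3}
\sum_x|\nu(\tau_x(f-Qf))|^2\le\frac{2[f]^2}\theta\cD(\nu).
\end{equation}

\begin{lemma}
In the setting of Lemma \ref{evi}, let $T=4\gamma\ell^2/\theta$. Then
\begin{equation}\label{key}
H(\nu_T)+\frac12\cD(\nu_0)\le\Big(1+\frac4{\gamma T}\Big)H(\nu_0).
\end{equation}
\end{lemma}

\begin{proof}
Take $\pi=\int\mu_y^\phi\,\nu_0^Y(dy)$ in \eqref{EVI}. The data processing inequality gives $H(\pi|\mu^\phi)\le H(\nu_0^Y|\mu^Y)=H(\nu_0)-\cD(\nu_0)$. Joint convexity of $W_2^2$ and \eqref{T2} give $W_2^2(\nu_0^\phi,\pi)\le2\ell^2\cD(\nu_0)/\theta$.
\end{proof}

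\subsection{Decay rates for Lipschitz observables}

\begin{proposition}\label{decay}
There is $C=C(d,n,\theta,\gamma)$ such that, for $t\ge1$ and $\ell\ge\max(2,t^{1/4})$,
\begin{align}
\|P_tf-\la f\ra\|^2&\le C[f]^2t^{-d/2},\label{d1}\\
\|P_t(f-Qf)\|^2&\le C[f]^2\ell^2t^{-d/2-1}.\label{d2}
\end{align}
\end{proposition}

\begin{proof}
{\bf Step 1.} Let $z_t$ be stationary. Fix a centred $g\in L^2(\mu)$ and times $t_1,\dots,t_N\le t$, and put $v_j=P_{t_j}g$. We shall bound $\|P_tg\|$, so we may assume that all $v_j\ne0$. Define a random vector $S$ by
\[
S_{j,x}=\tau_xv_j(z_0)/\|v_j\|+Z_{j,x},
\]
with independent standard Gaussians $Z_{j,x}$. Let $\nu_s$ be the law of $z_s$ given $S$, and set $\mathcal I(s)=\E H(\nu_s)=I(S;z_s)$. The function $\mathcal I$ is nonincreasing, and $\mathcal I(0)\le NL^d$ because $\Var S_{j,x}=2$. By Bayes' formula, $d\nu_0/d\mu$ is bounded for every value of $S$.

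We have $\nu_{t_j}(\tau_xg)=\E[\tau_xv_j(z_0)|S]$. Projecting this random variable on $S_{j,x}$ gives
\begin{equation}\label{rec}
L^d\|v_j\|^2\le2\,\E\sum_x|\nu_{t_j}(\tau_xg)|^2 .
\end{equation}

\noindent{\bf Step 2.} We claim that, for all $s>0$,
\begin{equation}\label{info}
\mathcal I(s)\le CL^d(s^{-d/2}+Ns^{-d}).
\end{equation}
At any scale $\ell$, data processing and \eqref{cap} give $\E H(\nu_s^Y|\mu^Y)\le I(\phi;Y)\le CL^d\ell^{-d}$. Averaging \eqref{key} over $S$, we find
\[
\mathcal I(s+T)\le\tfrac34\mathcal I(s)+CL^dT^{-d/2}\qquad\text{for all }T\ge T_0:=\max(16/\gamma,16\gamma/\theta).
\]
Let $b=(3/4)^{1/d}$ and $s_*=T_0/(1-b)$. For $s\ge s_*$ this gives $\mathcal I(s)\le b^d\mathcal I(bs)+CL^ds^{-d/2}$. Iterating up to the first $j\ge0$ with $b^js<s_*$, we obtain
\[
\mathcal I(s)\le(s_*/s)^d\mathcal I(0)+CL^ds^{-d/2}\sum_{i\ge0}b^{id/2},
\]
which proves \eqref{info}.

\noindent{\bf Step 3.} Take $N=1$, $t_1=t$ and $g=f-\la f\ra$. Then \eqref{rec}, \eqref{T1} and \eqref{info} give \eqref{d1}.

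Next take $g=f-Qf$ and $T=4\gamma\ell^2/\theta$. If $T>t/2$, the same argument with \eqref{T3} and $\cD\le H$ proves \eqref{d2}. Otherwise let $N=\lfloor t/(2T)\rfloor$ and $t_j=t/2+(j-1)T$. The condition $\ell\ge t^{1/4}$ implies $N\le Ct^{1/2}\le CT$. Summing \eqref{key} over these times and using \eqref{info}, we get
\[
\sum_{j=1}^N\E\cD(\nu_{t_j})\le\Big(2+\frac{8N}{\gamma T}\Big)\mathcal I(t/2)\le CL^dt^{-d/2}.
\]
By \eqref{rec} and \eqref{T3}, $N\|P_tg\|^2\le\sum_j\|v_j\|^2\le C[f]^2t^{-d/2}$. Since $N\ge t/(4T)$, this is \eqref{d2}.
\end{proof}

\section{Linearization of the conditional Gibbs measures}\label{s3}

By \eqref{d2}, we may replace $f$ with $Qf$ when $\ell\ll\sqrt t$. We now show that $\mu_Y(f)$ is an affine function of $Y$ up to an error $o(\ell^{-d/2})$. In this section $a\lesssim b$ means $a\le C(\log\ell)^Cb$. Every positive power of $\ve(\ell)$ absorbs such logarithmic factors.

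\subsection{A Meyers estimate}
We need a version of Meyers' estimate \cite{Me} with explicit dependence on the ellipticity ratio.

\begin{lemma}\label{meyers}
Let $\Theta\ge1$, and let $b(t,x)$ be symmetric operators on $\M$ with $\theta\le b\le\Theta$. There is $\lambda=\lambda(d,n,\theta)\in(0,1]$ such that, with $\beta=\lambda/\Theta$, the solution of
\[
\partial_tw+Kw+\nabla^*b\nabla w=\nabla^*g,\qquad w(0)=0,
\]
satisfies $\|\nabla w\|_{L^{2+2\beta}}\le3\theta^{-1}\|g\|_{L^{2+2\beta}}$ on $[0,T]\times\T$ for every $T$.
\end{lemma}

\begin{proof}
The operator $\mathcal R=\Theta\nabla(\partial_t+K-\Theta\Delta)^{-1}\nabla^*$ has symbol
\[
\mathfrak m_{jl}(\eta,k)=\frac{\Theta(e^{ik_j}-1)(e^{-ik_l}-1)}{i\eta+K(k)+\Theta\omega^2},
\]
so its norm on $L^2(\R\times\T)$ is at most one. On $[-\frac{3\pi}2,\frac{3\pi}2]^d$ we have $|\partial^\alpha K|\le C_\alpha\ell^{-2}|k|^{-|\alpha|}$ and $K+\Theta\omega^2\ge\lambda(\ell^{-2}+\Theta|k|^2)$. It follows that $|\partial_\eta^{\alpha_0}\partial_k^\alpha\mathfrak m|\le C|\eta|^{-\alpha_0}|k|^{-|\alpha|}$ there, uniformly in $\ell$ and $\Theta$. Apply the Marcinkiewicz multiplier theorem on $\R^{1+d}$ after a smooth periodic partition of unity in $k$, and transfer the bound to $\R\times\Z^d$ and then to $\R\times\T$ \cite{MSW,CW}. This gives $\|\mathcal R\|_{L^4\to L^4}\le C_0$ with $C_0=C_0(d,n)\ge1$.

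By interpolation, the norm of $\mathcal R$ on $L^{2+2\beta}$ is at most $C_0^{2\beta}$, which is at most $1+\theta/(2\Theta)$ for small $\lambda$. Extending the data by zero outside $[0,T]$, we have on that interval
\[
\nabla w=\mathcal R\big((1-b/\Theta)\nabla w+g/\Theta\big).
\]
Since $|1-b/\Theta|\le1-\theta/\Theta$, the first term on the right can be absorbed.
\end{proof}

\subsection{Linear response of the truncated system}
Let $R=C_1(\log\ell)^{1/r}$ with $C_1$ large. Choose a smooth $\chi$ that equals one on $\{|\xi|\le2\}$ and vanishes for $|\xi|\ge3$. Choose a smooth convex $\Psi$ with bounded second and third derivatives, which vanishes on $\{|\xi|\le1\}$ and has $D^2\Psi\ge I$ for $|\xi|\ge2$. For large $C_2$, the function
\[
V_\ell(\xi)=\chi(\xi/R)V(\xi)+C_2R^r\Psi(\xi/R)
\]
equals $V$ on $\{|\xi|\le R\}$ and satisfies $\theta\le D^2V_\ell\le\Theta$ and $|D^3V_\ell|\le\Theta$, with $\Theta=CR^{r-2}$. The corresponding exponent in Lemma \ref{meyers} obeys
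\begin{equation}\label{gain}
\ell^{-d\beta}\le\ve(\ell)^\lambda .
\end{equation}
Given a local observable $f$, cut $f_0$ off smoothly outside the ball of radius $C_1\log\ell$. We denote the new function, and the observable it defines, by $f_\ell$. Its first two derivatives are $\lesssim1$. By \eqref{tail}, for large $C_1$,
\begin{equation}\label{trunc}
\|f-f_\ell\|^2+\|(DV-DV_\ell)(\nabla\phi(0))\|^2\le C\ell^{-4d}.
\end{equation}

For a field $\zeta:\T\to\M$, define a probability measure on $\X$ by
\[
\pi_\zeta(d\psi)\propto\exp\Big(-\sum_x\big[V_\ell(\nabla\psi+\zeta)-\zeta:\nabla\psi\big](x)-\tfrac12|K^{1/2}\psi|^2\Big)d\psi .
\]
Let $\Phi(\zeta)(x)$ be the mean of $\tau_xf_\ell(\nabla\psi+\zeta,p)$, where $\psi\sim\pi_\zeta$ and $p$ is an independent standard Gaussian vector in $\X$. If $\zeta$ is constant, so is $\Phi(\zeta)$.

\begin{lemma}\label{resp}
The derivative $M=D\Phi(0)$ is a convolution operator, and
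\begin{gather}
\sum_x|\Phi(\zeta)-\Phi(0)-M\zeta|^2(x)\lesssim\sum_x|\zeta(x)|^{2+2\beta},\label{r1}\\
|\hat M(k)|\lesssim1,\qquad|\hat M(k)-\hat M(0)|\lesssim\ell\omega,\label{r2}
\end{gather}
where $\hat M$ is its symbol.
\end{lemma}

\begin{proof}
{\bf Step 1.} Using the same Brownian motion for all $\zeta$, solve
\[
d\psi^\zeta=-\big(\nabla^*[DV_\ell(\nabla\psi^\zeta+\zeta)-\zeta]+K\psi^\zeta\big)dt+\sqrt2\,dW,\qquad\psi^\zeta_0=0 .
\]
By uniform convexity, the law of $\psi^\zeta_t$ converges to $\pi_\zeta$. Put
\[
v=\psi^\zeta-\psi^0,\quad e=\nabla v+\zeta,\quad a=D^2V_\ell(\nabla\psi^0),\quad b=\int_0^1D^2V_\ell(\nabla\psi^0+se)\,ds .
\]
Then $\partial_tv+Kv+\nabla^*b\nabla v=\nabla^*((1-b)\zeta)$. Lemma \ref{meyers} gives, pathwise,
\begin{equation}\label{ee}
\frac1T\int_0^T\sum_x|e|^{2+2\beta}dt\lesssim\sum_x|\zeta|^{2+2\beta}.
\end{equation}
Let $w$ solve the linearized equation
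\begin{equation}\label{lin}
\partial_tw+Kw+\nabla^*a\nabla w=\nabla^*((1-a)\zeta),\qquad w(0)=0 .
\end{equation}
The difference $v-w$ solves the same equation with right side $\nabla^*((a-b)e)$. Pointwise, $|(a-b)e|\lesssim\min(|e|,|e|^2)\le|e|^{1+\beta}$. By the energy estimate, $T^{-1}\int_0^T|\nabla(v-w)|^2dt$ therefore obeys the bound in \eqref{ee}. Taylor's formula also gives
\begin{multline*}
\big|\tau_xf_\ell(\nabla\psi^0+e,p)-\tau_xf_\ell(\nabla\psi^0,p)-D\tau_xf_\ell(\nabla\psi^0,p)[\nabla w+\zeta]\big|\\
\lesssim\sum_{y\in x+\Lambda}\big(|e(y)|^{1+\beta}+|\nabla(v-w)(y)|\big),
\end{multline*}
where $D$ acts on the strain variables. Define
\begin{equation}\label{MT}
M^T\zeta(x)=\frac1T\int_0^T\E\,D\tau_xf_\ell(\nabla\psi^0,p)[\nabla w+\zeta]\,dt .
\end{equation}
This operator commutes with translations, and the energy estimate for \eqref{lin} shows that its norm is $\lesssim1$. Let $M$ be a limit point as $T\to\infty$. Averaging the Taylor estimate and using Jensen's inequality, we obtain \eqref{r1}, which also shows that $M=D\Phi(0)$.

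\noindent{\bf Step 2.} It remains to prove the second bound in \eqref{r2} when $\ell\omega(k)\le1$. Take $\zeta=\xi e^{ik\cdot x}$ with $|\xi|=1$ in \eqref{lin}, and write $w=e^{ik\cdot x}w_k$. Then $w_k$ solves \eqref{lin} with $\zeta=\xi$, but with $\nabla$ and $K$ replaced by their conjugates $\nabla_k$ and $K_k$ under $e^{ik\cdot x}$. We regard these as operators on all complex fields. Since $|\omega(k'+k)-\omega(k')|\le\omega(k)$, their operator norms satisfy
\[
|\nabla_k-\nabla|\le\omega(k),\qquad|K_k-K|\le\ell^{-1}\omega(k).
\]
Let $\mathcal N(w)^2=|\nabla w|^2+\ell^{-2}|w|^2$. The quadratic form of $K+\nabla^*a\nabla$ is at least $\frac\theta2\mathcal N^2$, and $\mathcal N(w_k)\le C\mathcal N(w)$. Hence $\int_0^T\mathcal N(w_k)^2dt\lesssim TL^d$. Moreover,
\begin{multline*}
(\partial_t+K+\nabla^*a\nabla)(w_k-w_0)\\
=(K-K_k)w_k+(\nabla^*a\nabla-\nabla_k^*a\nabla_k)w_k+(\nabla_k-\nabla)^*((1-a)\xi).
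\end{multline*}
The scalar product of the right side with $w_k-w_0$ is $\lesssim\ell\omega\,(\mathcal N(w_k)+L^{d/2})\,\mathcal N(w_k-w_0)$. Therefore $\int_0^T\mathcal N(w_k-w_0)^2dt\lesssim(\ell\omega)^2TL^d$.

Now multiply \eqref{MT} by $e^{-ik\cdot x}$, average over $x$, and subtract the same expression for $k=0$. We have $\nabla w+\zeta=e^{ik\cdot x}(\nabla_kw_k+\xi)$, and $|e^{ik\cdot y}-1|\le C\omega$ for $y\in\Lambda$. The Cauchy--Schwarz inequality gives $|\hat M^T(k)-\hat M^T(0)|\lesssim\ell\omega$, as required.
\end{proof}

\subsection{Error estimates}
Let $z\sim\mu$, and define
\[
h=(K-\Delta)^{-1}K^{1/2}Y,\qquad J=K(K-\Delta)^{-1}.
\]
Then $\E[h|z]=J\phi$ and $0\le J(k)\le e^{-\ell^2\omega^2}$. The variable $\nabla h(0)$ is a centred linear function of $(\nabla\phi,Z)$, and the sum of the squares of its coefficients is at most $CL^{-d}\sum_{k\neq0}J(k)$. Concentration and \eqref{sum} give
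\begin{equation}\label{hh}
\E|\nabla h(0)|^4\le C\ell^{-2d}.
\end{equation}

\begin{proposition}\label{linear}
For every local observable $f$ we have $|B_f|\le C$. For each $\ell\ge2$ there is a convolution operator $M_f$ such that
\begin{gather}
\E\big|\mu_Y(f)-\la f\ra-(M_f\nabla h)(0)\big|^2\le C\ell^{-d}\ve(\ell)^\lambda,\label{l1}\\
|\hat M_f(k)-B_f|\lesssim\min(1,\ell\omega).\label{l2}
\end{gather}
\end{proposition}

\begin{proof}
{\bf Step 1.} Let $\mu_y'$ be defined like $\mu_y$, with $V_\ell$ in place of $V$. Substituting $\phi=\psi+h$ and using $K^{1/2}Y-Kh=-\Delta h$, we find
\[
\mu_Y'(\tau_xf_\ell)=\Phi(\nabla h)(x).
\]
The logarithmic Sobolev inequality for $\mu_y'$ gives
\[
H(\mu_y|\mu_y')\le\frac1{2\theta}\sum_x\mu_y\big(|DV-DV_\ell|^2(\nabla\phi(x))\big).
\]
Apply \eqref{T1} with $\pi=\mu_y'$ and average over $Y$. By translation invariance and \eqref{trunc}, $\E|\mu_Y(f)-\mu_Y'(f_\ell)|^2\lesssim\ell^{-4d}$. Together with \eqref{r1}, \eqref{hh} and \eqref{gain}, this yields
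\begin{equation}\label{l3}
\E\big|\mu_Y(f)-\Phi(0)-(M\nabla h)(0)\big|^2\le C\ell^{-d}\ve(\ell)^\lambda .
\end{equation}
Since $\E h=0$, it follows that $|\la f\ra-\Phi(0)|\le C\ell^{-d/2}\ve(\ell)^\lambda$.

\noindent{\bf Step 2.} Step 1 applies, uniformly in $|u|\le1$, after the strain variable in $V,V_\ell,f_0,f_\ell$ is shifted by $u$. It gives $|\bar f(u)-\Phi(u)|\le C\ell^{-d/2}\ve(\ell)^\lambda$. Write $B_\ell=\hat M(0)$ and use \eqref{r1} with $\zeta\equiv u$. We obtain
\[
|\bar f(u)-\bar f(0)-B_\ell:u|\le C\ell^{-d/2}\ve(\ell)^\lambda\qquad\text{for }|u|\le\ell^{-d/2}.
\]
For fixed $L$ the function $\bar f$ is differentiable, so $B_\ell\to B_f$ as $\ell\to\infty$. Comparing the scales $\ell$ and $2\ell$ on the sphere $|u|=(2\ell)^{-d/2}$ gives $|B_\ell-B_{2\ell}|\le C\ve(\ell)^\lambda$. Hence
\[
|B_\ell-B_f|\le C\sum_{j\ge0}\ve(2^j\ell)^\lambda\le C\ve(\ell)^{\lambda/2}.
\]
Taking $\ell=2$ shows that $|B_f|\le C$. Finally, define $\hat M_f=\hat M-B_\ell+B_f$. Then \eqref{l1} follows from \eqref{l3} and \eqref{hh}, and \eqref{l2} follows from \eqref{r2}.
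\end{proof}

\section{Asymptotic behaviour of the crystal}\label{s4}

We now combine Propositions \ref{decay} and \ref{linear}. The estimates below are trivial for bounded $t$, so we assume that $t$ is large. We abbreviate $\ve=\ve(t)\ge1/t$, and $a\lesssim b$ now means $a\le C(\log t)^Cb$.

\subsection{Faster decay of high frequencies and of nonlinear terms}

\begin{proposition}\label{fast}
There is $s_1\in(0,\frac1{4(d+2)}]$ such that, with $\omega_t=t^{-1/2}\ve^{-s_1}\log t$,
\begin{equation}\label{hf}
L^{-d}\sum_{\omega\ge\omega_t}\omega^2\|P_t\hat\phi(k)\|^2\le Ct^{-d/2}\ve^\lambda .
\end{equation}
If $f$ is of the form $f_1-B_{f_1}:\nabla\phi(0)$ for a local observable $f_1$, then
\begin{equation}\label{bg}
\|P_tf-\la f\ra\|^2\le Ct^{-d/2}\ve^\lambda .
\end{equation}
\end{proposition}

\begin{proof}
For $0<s\le1/4$ let $\ell=\ell_s:=t^{1/2}\ve^s$. Then $\ell\ge t^{1/4}$ and $\ve(\ell)\le\ve^{1/4}$. The right side of \eqref{l1} is at most $Ct^{-d/2}\ve^{\lambda/4-ds}$. We fix $s_0\le1/4$ so small that this is at most $Ct^{-d/2}\ve^{2s}$ for $s\le s_0$.

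Apply \eqref{d2} to $f_\ell$, use \eqref{trunc}, and take the conditional expectation given $z$ in \eqref{l1}. For $s\le s_0$ this gives
\begin{equation}\label{comb}
\big\|P_t\big(f-\la f\ra-(M_fJ\nabla\phi)(0)\big)\big\|^2\lesssim t^{-d/2}\ve^{2s}.
\end{equation}

First let $f$ run through the components of $\nabla\phi(0)$, and take $s=s_1:=s_0/(d+2)$. The Fourier transforms of the functions in \eqref{comb} form the vector $(I-J(k)\mathbf M(k))P_t\widehat{\nabla\phi}(k)$, where the matrix $\mathbf M$ has rows $\hat M_f$. For $\omega\ge\omega_t$ we have $|J\mathbf M|\lesssim e^{-(\log t)^2}$, and so $|J\mathbf M|\le1/2$. Parseval's identity gives \eqref{hf}.

Next let $f=f_1-B_{f_1}:\nabla\phi(0)$. The coefficient $B_{f_1}$ is bounded uniformly in $L$, and $B_f=0$. Use \eqref{comb} with $s=s_0$. By \eqref{l2} and \eqref{fib},
\[
\|P_t(M_fJ\nabla\phi)(0)\|^2\lesssim L^{-d}\sum_{0<\omega<\omega_t}\ell_{s_0}^2\omega^2+L^{-d}\sum_{\omega\ge\omega_t}\omega^2\|P_t\hat\phi(k)\|^2 .
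\]
The first term is at most $C\ell_{s_0}^2\omega_t^{d+2}\lesssim t^{-d/2}\ve^{s_0}$, and the second is bounded by \eqref{hf}. This proves \eqref{bg}.
\end{proof}

The mean of $DV(\nabla\phi(0)+u)$ at strain $u$ is $D\mathcal F(u)$. Hence \eqref{bg} applies to the components of the nonlinear part of the stress,
\[
\sigma=DV(\nabla\phi(0))-\la DV(\nabla\phi(0))\ra-A\nabla\phi(0).
\]
Let $t_*=t\ve^\delta$ with $\delta\in(0,1/2]$. Then $\ve(t_*)\le\ve^{1/2}$, so for a sufficiently small fixed $\delta$,
\begin{equation}\label{sig}
\|P_{t_*}\sigma\|^2=L^{-d}\sum_k\|P_{t_*}\hat\sigma(k)\|^2\le Ct^{-d/2}\ve^\lambda .
\end{equation}

\subsection{Spectral analysis at low frequencies}
The symbol $\cA(k)$ of $\cA$ is Hermitian, and $\theta\omega^2\le\cA(k)\le C\omega^2$. By \eqref{fib} and \eqref{sum},
\begin{equation}\label{wsize}
\|\nabla\tilde\phi(t,0)\|^2\le CL^{-d}\sum_{k\ne0}e^{-\lambda t\omega^2}\le Ct^{-d/2}.
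\end{equation}

\begin{proposition}\label{strain}
We have $\|P_t\nabla\phi(0)-\nabla\tilde\phi(t,0)\|^2\le Ct^{-d/2}\ve^\lambda$.
\end{proposition}

\begin{proof}
The Fourier transform of $\nabla^*DV(\nabla\phi)$ is $\cA(k)\hat\phi(k)+G(k)$, where $G(k)=\hat\sigma(k)(e^{-ik_j}-1)_{j\le d}$. By \eqref{sys}, the $L^2(\mu)$-valued function $w(t)=P_t\hat\phi(k)$ solves
\begin{equation}\label{ode}
w''+\gamma w'+\cA(k)w=-P_tG(k),\qquad w(0)=\hat\phi(k),\quad w'(0)=\hat p(k).
\end{equation}
We use the classical low-frequency expansion for damped waves \cite{Ma}. Let $0<\omega<\omega_t$, and let $a$ be an eigenvalue of $\cA(k)$. The roots $\lambda_\pm=\frac12(-\gamma\pm\sqrt{\gamma^2-4a})$ are real and uniformly separated, and $-C\omega^4\le\lambda_++a/\gamma\le0$. The fundamental solutions
\[
E_1(t)=\frac{e^{\lambda_+t}-e^{\lambda_-t}}{\lambda_+-\lambda_-},\qquad E_0(t)=e^{\lambda_+t}-\lambda_+E_1(t)
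\]
therefore satisfy $|E_1|\le Ce^{-at/\gamma}$ and $|E_0-e^{-at/\gamma}|\le C\omega^2$. Duhamel's formula and \eqref{fib} give
\begin{align*}
\omega\|w(t)-e^{-t\cA(k)/\gamma}\hat\phi(k)\|
&\le C\omega+C\omega^2\int_0^te^{-\lambda\omega^2(t-s)}\|P_s\hat\sigma(k)\|\,ds\\
&\le C\omega+C\frac{t_*}te^{-\lambda\omega^2t/4}+C\|P_{t_*}\hat\sigma(k)\| .
\end{align*}
In the last step we split the integral at $t_*\le t/2$ and used that $P_s$ is a contraction.

Square this bound, multiply by $L^{-d}$ and sum over $0<\omega<\omega_t$. The first term contributes $C\omega_t^{d+2}\lesssim t^{-d/2}\ve^{3/4}$, the second contributes $Ct^{-d/2}\ve^{2\delta}$, and the third is bounded by \eqref{sig}. For $\omega\ge\omega_t$, we bound $w$ by \eqref{hf}. These frequencies contribute at most $Ct^{-d/2}e^{-\lambda(\log t)^2}$ to the diffusion wave.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Apply \eqref{bg} to $f-B_f:\nabla\phi(0)$ and Proposition \ref{strain} to $B_f:\nabla\phi(0)$. This proves \eqref{m2}, and \eqref{m1} follows from \eqref{wsize}.

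To identify the coefficient, we compare $\mathsf C(k)=\la\hat\phi(k)\hat\phi(k)^*\ra$ with $\cA(k)^{-1}$. For $k\ne0$, integration by parts in $\mu$ gives $\cA(k)\mathsf C(k)+\la G(k)\hat\phi(k)^*\ra=I$. Hence
\[
\omega^2|\mathsf C(k)-\cA(k)^{-1}|\le C\omega\,|\la\hat\sigma(k)\otimes\overline{\hat\phi(k)}\ra| .
\]
The adjoint $P_t^*$ is the conjugate of $P_t$ under the map $p\mapsto-p$. Integrating \eqref{ode} once and using \eqref{fib}, we get $\|P_{t_*}^*\hat\phi(k)-\hat\phi(k)\|\le C(1+t_*\omega)$. We may thus replace $\hat\phi$ by $P_{t_*}^*\hat\phi$ in the last display and move the semigroup to $\hat\sigma$. This gives
\[
\omega^2|\mathsf C(k)-\cA(k)^{-1}|\le C\big(\|P_{t_*}\hat\sigma(k)\|+\omega+t_*\omega^2\big).
\]
By \eqref{sig}, \eqref{sum} and the Cauchy--Schwarz inequality, for each fixed $c>0$,
\begin{equation}\label{cc}
L^{-d}\sum_{k\ne0}e^{-ct\omega^2}\omega^2|\mathsf C(k)-\cA(k)^{-1}|\le Ct^{-d/2}\ve^\lambda .
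\end{equation}

Put $b_f(k)=B_f(e^{ik_j}-1)_{j\le d}\in\mathbb C^n$. Then
\begin{multline}\label{ww}
\big\la\big(B_f:\nabla\tilde\phi(\tfrac t2,x)\big)\big(B_g:\nabla\tilde\phi(\tfrac t2,0)\big)\big\ra\\
=L^{-d}\sum_{k\ne0}e^{ik\cdot x}\,b_f(k)^{\top}e^{-\frac t{2\gamma}\cA(k)}\,\mathsf C(k)\,e^{-\frac t{2\gamma}\cA(k)}\,\overline{b_g(k)} .
\end{multline}
Replacing $\mathsf C(k)$ by $\cA(k)^{-1}$ turns the right side into $B_f:\Gamma(t,x)B_g$, with an error bounded by \eqref{cc}. Taking $g=f$, $x=0$ and $2t$ in place of $t$, and using \eqref{m2} and \eqref{wsize}, we obtain \eqref{m3}.

Finally,
\[
\Cov\big(\tau_xf(z_t),g(z_0)\big)=\big\la\tau_x(P_{t/2}f-\la f\ra)\,(P_{t/2}^*g-\la g\ra)\big\ra .
\]
Reversing the momenta changes neither $B_g$ nor $\tilde\phi$, so \eqref{m2} also holds for $P_t^*g$. By \eqref{wsize}, the covariance differs from \eqref{ww} by at most $Ct^{-d/2}\ve^\lambda$. This proves \eqref{m4} and the theorem. \qed

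\end{document}
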